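\documentclass[pra,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\erf}[1]{Eq.~(\ref{#1})}
\newcommand{\dg}{^\dagger}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\ip}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\s}{\hat\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ex}{{\rm E}}
\newcommand{\Fd}{F_{\rm dir}}
\newcommand{\Fs}{F_{\rm sp}}
\newcommand{\Fq}{F_{\rm Q}}

\begin{document}
\title{Quantum-limited dynamical parameter estimation with arbitrarily slow photodetectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warszawski, Gambetta, and Wiseman [Phys. Rev. A {\bf 69}, 042104 (2004)] found numerically that a photodiode reveals little about the Rabi frequency $\Omega$ of a two-level atom unless its bandwidth $\gamma_{\rm r}$ is well above $\Omega$. We determine the size of this loss and show how to remove it. For direct detection, allowing for inefficiency, dark counts and dead time, we derive matching upper and lower bounds on the Fisher information. It falls as $(\gamma_{\rm r}/\Omega)^4$, with an explicit logarithmic correction. We then place a fixed passive filter bank before photodiodes of any bandwidth and dead time, and record only which of them fire. For efficient detectors with negligible dark counts and a long, slowly ramped drive, this record asymptotically attains the quantum Cram\'er-Rao bound. The reason is a time-reversal symmetry of the many-photon wavefunction. The same measurement is also optimal to first order in the efficiency, where we obtain the quantum limit explicitly.
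\end{abstract}
\maketitle

\section{Introduction}

Quantum estimation theory \cite{Hel76,Hol82} limits the precision with which a parameter can be inferred from a quantum system. Mabuchi \cite{Mab96} and Gambetta and Wiseman \cite{Gam01} studied the case in which the data are the continuous record of an open system's emissions. The basic example is a resonantly driven two-level atom (TLA) with known decay rate $\Gamma$ and unknown Rabi frequency $\Omega$. Warszawski, Gambetta, and Wiseman \cite{WGW} simulated this example using the avalanche photodiode model of Ref.~\cite{WWM}, which has efficiency $\eta$, dark count rate $\gamma_{\rm dk}$, dead time $\tau_{\rm dd}$ and bandwidth $\gamma_{\rm r}$. They found that most of the information disappears unless $\gamma_{\rm r}\gg\Omega$, and traced this to the blurring of the waiting time distribution. They gave no law for the loss, and left frequency-filtered detection as an open problem.

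The ideal problem has since been solved. The quantum Fisher information emitted in a long time $T$ follows from a two-sided master equation \cite{GM14}. It equals $4T/\Gamma$, and Kiilerich and M{\o}lmer \cite{KM14} showed that photon counting with perfect timing yields this value. They also treated inefficiency. For general emitters the limit can be reached with an auxiliary quantum system tuned to the parameter \cite{YHP23,GG23}. Numerical methods exist for the Fisher information of general jump records \cite{Rad26}, for the quantum limit with loss \cite{Yang25}, and for estimation with timing jitter \cite{Rin23}. Dead time has been analysed for classical sources \cite{JJ26}. Closest to our scheme is the work of Vivas-Via\~na and S\'anchez Mu\~noz \cite{VS26}, who computed the information in one or two filtered modes of the fluorescence. Frequency-resolved counting is also known to be optimal, or nearly so, for some single-photon \cite{Mon26} and noise spectroscopy \cite{Ng16} problems. We know of no result showing that it can extract the whole of the information emitted by a strongly driven atom.

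Here we answer two questions. First, how much information does a slow photodiode obtain by direct detection? Second, how much can such photodiodes obtain with the help of passive filters? The first quantity falls as the fourth power of $\gamma_{\rm r}/\Omega$. The second, at unit efficiency, is asymptotically the full $4T/\Gamma$, however small the bandwidth. No local oscillator, feedback or tuning to $\Omega$ is needed, and the detection times can be discarded.

We state the results in Sec.~II and set out the estimation and detection theory in Sec.~III. In Sec.~IV we bound the conditional state under direct detection and deduce the fourth-power law. In Sec.~V we find the information in the photon frequencies. Sec.~VI discusses the limitations.

\section{Fisher Information for the Driving Strength}

We give the results first so that the purpose of the later calculations is clear. Setting $\Gamma=1$, the TLA obeys
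\beq
\dot\rho={\cal L}\rho=-\frac{i\Omega}{2}[\s_x,\rho]+\s\rho\s\dg-\frac12\{\s\dg\s,\rho\},
\label{ME}
\eeq
where $\s=\ket g\bra e$. A prime denotes $d/d\Omega$ with the measurement result held fixed. A result with density $p$ has Fisher information $F=\int p'^2/p$, and $1/F$ bounds the variance of unbiased estimates. The positive constants $c$ and $C$ may change from line to line. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$.

{\em Result 1 (direct detection).} Let the TLA start in its steady state with the detector ready, and let $\Fd$ be the information in the times of the first $N\ge2$ avalanches. Fix $\eta\in(0,1]$, $\gamma_{\rm dk}\ge0$, $\tau_{\rm dd}\ge0$ and $\gamma_0>0$. There are constants, depending only on these, such that for $\gamma_0\le\gamma_{\rm r}\le\Omega/C$,
\beq
cNv^2\le\Fd\le CNv^2,\qquad v=\frac{\gamma_{\rm r}(\gamma_{\rm r}+\ln\Omega)}{\Omega^2}.
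\label{R1}
\eeq
When $\tau_{\rm dd}=0$ the lower bound is claimed only for $\gamma_{\rm r}\ge\ln\Omega$.

The mean time between avalanches is of order unity. Thus for $\ln\Omega\le\gamma_{\rm r}\ll\Omega$ the observer needs of order $(\Omega/\gamma_{\rm r})^4$ times longer than with an ideal detector.

Next let $\Fs$ be the information in the list of frequencies of the detected photons. We show in Sec.~III that a passive filter bank with realistic photodiodes comes arbitrarily close to $\Fs$, for any $\gamma_{\rm r}>0$ and any $\tau_{\rm dd}$, if dark counts are sufficiently rare.

{\em Result 2 (spectral detection, $\eta=1$).} Start the TLA in $\ket g$ and drive it with Rabi frequency $\Omega f(t)$, where for $T\ge32$
\beq
f(t)=\min\{1,\,t/r,\,(T-t)/r\},\qquad r=T^{4/5},
\label{pulse}
\eeq
on $[0,T]$, and $f=0$ otherwise. No measurement gives information greater than $4T$. For every $\Omega_{\max}$ there is a $C$ such that
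\beq
\int_{-\Omega_{\max}}^{\Omega_{\max}}\left[4T-\Fs(\Omega)\right]d\Omega\le CT^{4/5}.
\label{R2}
\eeq

Since $0\le\Fs/T\le4$, the average of $\Fs/T$ tends to $4$ for every prior density, including that of Refs.~\cite{Gam01,WGW}. The average can be removed by multiplying the drive by a known random factor $\xi$, uniform on $[1-\delta,1]$. The information is then $\Ex[\xi^2\Fs(\xi\Omega)]$, which is at least $4T(1-\delta)^2-O(T^{4/5})$ at every $\Omega\ne0$.

For inefficient detection we need the mean field $\bar b=\Omega/(1+2\Omega^2)$ and the incoherent spectrum \cite{Mol69},
\beq
S(\omega)=\frac{\Omega^4(\omega^2+1+\Omega^2/2)}{(1+2\Omega^2)(\omega^2+\frac14)\left[(\Omega^2+\frac12-\omega^2)^2+\frac94\omega^2\right]}.
\label{Mollow}
\eeq
Define
\beq
J(\Omega)=4\,\bar b'^{\,2}+\int\frac{d\omega}{2\pi}\frac{S'(\omega)^2}{S(\omega)}.
\eeq

{\em Result 3 (spectral detection, any $\eta$).} Collect the steady-state fluorescence for a time $T$ with efficiency $\eta$, and let $\Fq$ be the quantum Fisher information of the collected light. For $\Omega>0$,
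\beq
\liminf_{\eta\to0,\;T\to\infty}\frac{\Fs}{\eta T}\ge J(\Omega),\qquad
\limsup_{\eta\to0}\frac{\Fq}{\eta T}\le J(\Omega)\quad\text{for every }T.
\label{R3}
\eeq
The limits in the first inequality may be taken in any manner. Moreover $\Fs\ge c\eta T$, with an absolute constant, for all $\eta\in(0,1]$, $\Omega\ge1$ and $T\ge2$.

Thus $\eta J$ is the quantum-limited rate to first order in $\eta$, and slow detectors attain it. We will see that $J\to2/9$ for strong driving. To the same order, direct detection with {\em perfect} timing sees only the mean flux \cite{KM14}, and gives the rate $4\eta/(1+2\Omega^2)^3$.

\section{Estimation and Detection Theory}

We use two standard facts. The first is the variational form of the Cram\'er-Rao inequality,
\beq
F=\sup_O\left\{2(\Ex\,O)'-\Ex\,O^2\right\}=\sup_O\frac{|(\Ex\,O)'|^2}{{\rm Var}\,O},
\label{var}
\eeq
where $O$ is a statistic held fixed under differentiation. Bounded continuous statistics suffice, and in the last form $O$ may be complex. The second is that every measurement has $F\le\Fq$ \cite{BC94}, and that
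\beq
\Fq\le4\|\psi'\|^2
\label{pur}
\eeq
for every purification $\psi(\Omega)$ of the state \cite{FI08,Esc11}. Equality holds for some purification of a full-rank qubit state, and for a pure state with real amplitudes.

In the model of Ref.~\cite{WWM}, a ready photodiode is triggered by a photon or by a dark count. The superoperator for this is ${\cal T}\rho=\eta\s\rho\s\dg+\gamma_{\rm dk}\rho$. The avalanche is registered after an exponentially distributed delay of rate $\gamma\equiv\gamma_{\rm r}$. The detector is ready again a time $\tau\equiv\tau_{\rm dd}$ after that, and it ignores photons while not ready. If $u$ is the time from readiness to the registered avalanche, one cycle acts on the TLA as
\beq
{\cal K}(u)=\int_0^u dt\,\gamma e^{-\gamma(u-t)}\,e^{{\cal L}(u-t+\tau)}\,{\cal T}\,e^{({\cal L}-{\cal T})t}.
\label{cycle}
\eeq
The record has density ${\rm Tr}[{\cal K}(u_N)\cdots{\cal K}(u_1)\rho]$. It is not a renewal process, because an avalanche does not leave the TLA in a fixed state.

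\subsection{A Bank of Slow Detectors}

Split the fluorescence equally among $M$ paths with delays $0,\Delta,\ldots,(M-1)\Delta$, where $\Delta=M^{-1/2}$, and recombine them on a Fourier multiport. This is an ordinary grating spectrometer. Port $k$, with $-M/2\le k<M/2$, has transmission amplitude
\beq
h_k(\omega)=\frac1M\sum_{l=0}^{M-1}e^{il(\omega-\omega_k)\Delta},\qquad\omega_k=\frac{2\pi k}{M\Delta},
\eeq
and $\sum_k|h_k|^2=1$. Put a photodiode at each port and record the set of $\omega_k$ whose detectors ever fire. Inefficiency is equivalent to a loss before the bank. Without dark counts, a detector then fires if and only if at least one photon reaches it. This event does not depend on $\gamma$ or $\tau$.

The generating operator for the photon numbers at the ports is the second quantization of $\sum_kx_k|h_k(\omega)|^2$, which is diagonal in frequency. The statistics are therefore those of measuring all the frequencies and then routing each photon independently with probabilities $|h_k(\omega)|^2$. Hence the information $F_M$ in the bank is at most $\Fs$.

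Conversely, $|h_k|^2\le[M\sin((\omega-\omega_k)\Delta/2)]^{-2}$, so for fixed $\omega$ and $\delta$ the probability that $|\omega_k-\omega|>\delta$ is $O(M^{-1/2})$. The photon frequencies are almost surely finite in number and distinct, so the recorded set converges to them in probability. For bounded continuous $O$, dominated convergence against $p$ and $p'$ shows that $2(\Ex\,O)'-\Ex\,O^2$ converges to its value for the exact frequencies. By \erf{var},
\beq
\lim_{M\to\infty}F_M=\Fs.
\eeq
At fixed $M$ there are finitely many outcomes. Their probabilities and derivatives change arbitrarily little if we stop after a long enough time, and then allow a small enough $\gamma_{\rm dk}$. By \erf{var} again, this costs arbitrarily little information.

\section{Conditional State under Direct Detection}

We now derive Result 1. An avalanche reveals the phase of the Rabi oscillation only weakly, and the next avalanche probes that phase only weakly. Each step will cost one factor of $v$.

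The mean of $\s_x$ stays zero, so a state is described by $P={\rm Tr}\rho$ and $\zeta={\rm Tr}[(\s_z-i\s_y)\rho]$. With $a=\eta/2$ and $\lambda=a+\gamma_{\rm dk}$,
\begin{align}
{\cal L}:(P,\zeta)&\mapsto\left(0,\;(i\Omega-\tfrac34)\zeta-\tfrac14\zeta^*-P\right),\nonumber\\
{\cal T}:(P,\zeta)&\mapsto\left(\lambda P+a\,{\rm Re}\,\zeta,\;-aP-a\,{\rm Re}\,\zeta+\gamma_{\rm dk}\zeta\right).
\end{align}
On $(P,\zeta,\zeta^*)$, both ${\cal L}$ and ${\cal L}-{\cal T}$ equal $i\Omega\,{\rm diag}(0,1,-1)$ plus a constant matrix. For large $\Omega$ their eigenvalues are $\{0,\chi,\chi^*\}$ and $\{\mu,\nu,\nu^*\}$, where
\beq
\chi\simeq i\Omega-\tfrac34,\qquad\mu\simeq-\lambda,\qquad\nu\simeq i\Omega-\kappa,\qquad\kappa=\lambda+\tfrac34(1-\eta).
\eeq
Their spectral projectors are, to leading order, the coordinate projectors. All corrections are analytic in $1/\Omega$, so they are $O(\Omega^{-1})$ with derivatives $O(\Omega^{-2})$. Also ${\rm Re}\,\nu\le\mu$. This is clear for $\eta<1$, and for $\eta=1$ one has exactly $\mu=-\lambda$ and $\nu=-\lambda+i\sqrt{\Omega^2-1/4}$.

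It follows that ${\cal K}(u)$ is a combination of the nine functions
\beq
E_{\alpha\beta}(u)=e^{\alpha\tau}\gamma\int_0^u e^{(\alpha-\gamma)(u-t)+\beta t}dt
=e^{\alpha\tau}\gamma\,\frac{e^{\beta u}-e^{(\alpha-\gamma)u}}{\gamma+\beta-\alpha},
\label{E}
\eeq
with $\alpha$ from the first set of eigenvalues and $\beta$ from the second. Write $w=E_{0\mu}$. The integral form gives $|E_{\alpha\beta}|\le w$ and
\beq
\min(\gamma u,1)\left(e^{\mu u}+e^{-\gamma u}\right)\lesssim w(u)\lesssim\min(\gamma u,1)\,e^{-cu}.
\eeq
Except for the pairs $(0,\mu)$, $(\chi,\nu)$ and $(\chi^*,\nu^*)$, the denominator in \erf{E} has modulus at least $\Omega/2$. The other six functions are therefore $O(\ve w)$, where
\beq
\ve(u)=\min\left\{1,\frac{\gamma+1/u}{\Omega}\right\}\gtrsim\frac1\Omega.
\eeq
The same bounds hold for the derivatives with an extra factor $1+u$. Since $\ve w\lesssim(\gamma/\Omega)e^{-cu}$,
\beq
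\int_0^\infty\ve w\,du\lesssim\frac\gamma\Omega,\qquad
\int_0^\infty(1+u)^2\ve^2w\,du\lesssim v,\qquad
\frac\gamma\Omega\int_0^1\ve\,du\asymp v.
\label{ints}
\eeq

Write ${\cal K}(u)(1,\zeta)=(p,n)=(p_0+p_1\zeta,\,n_0+n_1\zeta)$, where $p_1$ and $n_1$ are real-linear maps. Let $O^*(y)$ denote a term that is $O(y)$ and whose derivative at fixed $\zeta$ is $O((1+u)y)$. Collecting terms gives
\begin{align}
p_0&=\lambda w+O^*(w/\Omega),&p_1\zeta&=a\,{\rm Re}(E_{0\nu}\zeta)+O^*(w|\zeta|/\Omega),\nonumber\\
n_0&=-aE_{\chi\mu}+O^*(w/\Omega),&n_1\zeta&=(\gamma_{\rm dk}-\tfrac a2)E_{\chi\nu}\zeta+O^*(\ve w|\zeta|).
\label{exp}
\end{align}
Because ${\cal L}$ preserves the trace, $p_0$ contains only $w$, $E_{0\nu}$ and $E_{0\nu^*}$, the last two with coefficients $O(1/\Omega)$. Since $\mu'=O(\Omega^{-2})$, we have the sharper bound
\beq
|p_0'|\lesssim(1+u)\,\ve w/\Omega.
\label{p0}
\eeq
Note that $p\lesssim w\lesssim e^{-cu}$ for every state, so the mean cycle time is indeed of order unity.

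\subsection{Upper Bound}

Let $\zeta_j$ be the conditional state at the start of cycle $j$, so that $\zeta_{j+1}=n/p$. The score of that cycle is
\beq
s_j=(p_0'+p_1'\zeta_j+p_1\zeta_j')/p.
\eeq
It has zero mean given the past, so $\Fd=\sum_j\|s_j\|_2^2$, where $\|\cdot\|_2$ is the root mean square over records. We measure $\zeta_j'$ by the quantum Fisher information of the conditional state, which is mixed:
\beq
q_j^2=|\zeta_j'|^2+\frac{({\rm Re}\,\zeta_j^*\zeta_j')^2}{1-|\zeta_j|^2}.
\label{bures}
\eeq
Put $k=|\gamma_{\rm dk}-a/2|/\lambda$, which is less than $1$. Fix a small $\delta$, and take $\gamma/\Omega\le\delta/2$.

Consider first cycles with $\ve(u)\le\delta$. Then $p=\lambda w[1+O(\ve)]$, and Eqs.~(\ref{exp}) and (\ref{p0}) give
\begin{align}
|s_j|&\lesssim\ve q_j+(1+u)\ve\left(\Omega^{-1}+|\zeta_j|\right),\nonumber\\
\zeta_{j+1}&=\vartheta\zeta_j+O(\ve),\nonumber\\
\zeta_{j+1}'&=\vartheta\zeta_j'+O\big(\ve q_j+(1+u)(\ve+|\zeta_j|)\big).
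\end{align}
Here $\vartheta=(\gamma_{\rm dk}-a/2)E_{\chi\nu}/(\lambda w)$ has modulus at most $k$. Multiplying $\zeta_j$ and $\zeta_j'$ by $\vartheta$ multiplies the right side of \erf{bures} by at most $k^2$. That metric is smooth in the disc $|\zeta|\le(1+k)/2$, so
\beq
q_{j+1}\le(k+C\ve)q_j+C(1+u)(\ve+|\zeta_j|).
\eeq

The remaining cycles have $u\le2/(\delta\Omega)$ and $w\asymp\gamma u$. By \erf{ints}, the integral of $w$ over them is $O(v)$. Here $p$ may be much smaller than $w$, so we argue differently. Dilate ${\cal K}(u)$ to an operator $K$ that retains the emitted field and the time and cause of the trigger. The trigger rate is bounded, so $\|K\|^2\lesssim\gamma u$. Differentiation inserts $-i\s_x/2$ at a time integrated over the cycle, so $\|K'\|^2\lesssim\gamma u(u+\tau)^2$. Choose a purification of the initial state with $2\|\psi'\|=q_j$. Separating the derivative of $K\psi$ into those of its norm and its direction, \erf{pur} gives
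\beq
p\,(s_j^2+q_{j+1}^2)\le4\|(K\psi)'\|^2\lesssim w\left[q_j^2+(u+\tau)^2\right].
\eeq
In bounding $s_j$ we may put $\tau=0$, since the final dead time does not affect $p$. Also $|\zeta_{j+1}|\le1\le\ve/\delta$ for these cycles.

Now average both cases over $u$, using $p\lesssim w$ and \erf{ints}, and then over the past. This gives
\begin{align}
\|\zeta_{j+1}\|_2&\le k\|\zeta_j\|_2+C\sqrt v,\nonumber\\
\|q_{j+1}\|_2&\le(k+C\sqrt v)\|q_j\|_2+C\left(\sqrt v+\|\zeta_j\|_2\right),\nonumber\\
\|s_j\|_2&\le C\sqrt v\left(\Omega^{-1}+\|\zeta_j\|_2+\|q_j\|_2\right).
\end{align}
For large $\Omega/\gamma$ we have $k+C\sqrt v\le(1+k)/2$. The steady state has $|\zeta_1|,q_1\lesssim1/\Omega\lesssim\sqrt v$. By induction,
\beq
\|\zeta_j\|_2\lesssim\sqrt v,\qquad\|\zeta_j'\|_2\le\|q_j\|_2\lesssim\sqrt v,\qquad\|s_j\|_2\lesssim v.
\label{small}
\eeq
The last of these is the upper bound in \erf{R1}. The first shows that the mean purity at the start of a cycle is only $1/2+O(v)$.

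\subsection{Lower Bound}

We test two successive cycles with the statistic $O=g(u_j)h(u_{j+1})$. Here $g=\ve$ on $[0,1]$ and zero elsewhere, and $h=ge^{-i\Omega u}$. Both are frozen at the true $\Omega$. Given the earlier record, $\Ex|O|^2\lesssim v^2$ by \erf{ints}, and the mean of $O$ is
\beq
m=H_0U_0+H_1U_1,\qquad H_i=\int hp_i\,du,\quad U_0=\int gp\,du,\quad U_1=\int gn\,du,
\eeq
with $p$ and $n$ evaluated at $\zeta_j$. Applying \erf{var} conditionally gives
\beq
\|s_j\|_2^2+\|s_{j+1}\|_2^2\gtrsim\|m'\|_2^2/v^2.
\label{pair}
\eeq

Below, errors are in root mean square and $o(\cdot)$ refers to $\Omega/\gamma\to\infty$. In this limit $\gamma/\Omega^2=o(v)$ and $1/\Omega=o(\sqrt v)$. The function $g$ is monotone and at most $1$. Integration by parts therefore gives $\int g\varphi\,e^{il\Omega u}du=O(1/\Omega)$ for $l=\pm1,\pm2$, whenever $\varphi$ has bounded size and variation on $[0,1]$. This holds uniformly in $\gamma$ for all the envelopes arising from \erf{E}.

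Equations (\ref{ints})--(\ref{p0}) and (\ref{small}) now give $H_0=O(1/\Omega)$, $H_0'=O(v/\Omega)$, $U_0=O(\gamma/\Omega)$ and $U_0'=O(v^{3/2})$. Hence $(H_0U_0)'=o(v^2)$. Next, $\int gn_1du$ and its derivative are $O(\Omega^{-1}+v)$, so $\zeta_j$ contributes only $o(v)$ to $U_1$ and $U_1'$. The terms of \erf{E} that do not oscillate give
\begin{align}
U_1&=\frac{a\gamma e^{\chi\tau}}{i\Omega}\int ge^{-\lambda u}du+o(v),&U_1'&=i\tau U_1+o(v),\nonumber\\
H_1&=\frac{a\gamma}{2i\Omega}\int ge^{-\kappa u}du+o(v),&H_1'&=\frac{a\gamma}{2\Omega}\int uge^{-\kappa u}du+o(v),
\end{align}
where the leading parts of $H_1$ and $H_1'$ act by complex multiplication. Therefore
\beq
|m'|=\frac{a^2\gamma^2e^{-3\tau/4}}{2\Omega^2}\int ge^{-\lambda u}du\int(\tau+u)ge^{-\kappa u}du+o(v^2).
\eeq
The leading term is at least $cv(\tau v+\gamma^2/\Omega^2)$. This is of order $v^2$ if $\tau>0$ or $\gamma\ge\ln\Omega$. Summing \erf{pair} over disjoint pairs of cycles completes the derivation of Result 1.

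\section{Information Gain from Photon Frequencies}

A measurement on a pure state is optimal if the amplitudes of its outcomes are real \cite{BC94}, and an antiunitary symmetry can enforce this \cite{MM22}. Reversal of the emission times, with complex conjugation, leaves every photon frequency unchanged. The driven TLA is known to have a hidden time-reversal symmetry in its steady state \cite{RLC21}. To obtain Result 2 we show that the entire emitted pulse is nearly symmetric, and then that a nearly real amplitude is enough.

\subsection{The Emitted State}

After the pulse (\ref{pulse}) the TLA decays to $\ket g$, leaving the field in a pure state $\psi$. Put $W(t)=\Omega f(t)$. With suitable phases for $\ket e$ and the field, the amplitude for emissions at $0<t_1<\cdots<t_n$ is
\beq
\psi(t_1,\ldots,t_n)=\bra gU(\infty,t_n)\,\s\,U(t_n,t_{n-1})\cdots\s\,U(t_1,0)\ket g.
\label{psi}
\eeq
Here $U$ is generated by the real matrix $Q=\frac W2(\s\dg-\s)-\frac12\s\dg\s$, so $\psi$ is real.

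The overlap $\ip{\psi_{\Omega-\delta}}{\psi_\Omega}$ is the final trace $P$ of the solution of \erf{ME} with the two different drives acting on the two sides \cite{GM14}. With $x={\rm Tr}[\s_x\rho]$, that equation gives the closed pair $\dot P=-i\delta fx/2$ and $\dot x=-i\delta fP/2-x/2$. Iterating from $P=1$, $x=0$ gives the entire function
\beq
\ip{\psi_{\Omega-\delta}}{\psi_\Omega}=1-\frac{\delta^2}{4}I_1+\frac{\delta^4}{16}I_2-\cdots,\qquad
I_1=\int_{t_1<t_2}f(t_1)f(t_2)e^{-(t_2-t_1)/2}dt_1dt_2.
\eeq
Here $I_2$ is the integral of two such factors over $t_1<t_2<t_3<t_4$, so $I_2\le I_1^2/2$. Thus $\|\psi'\|^2=I_1/2$ and $\|\psi''\|^2=3I_2/2$. Since $f$ lies between the indicator functions of $[r,T-r]$ and $[0,T]$,
\beq
4(T-2r)-8\le\Fq=4\|\psi'\|^2\le4T,\qquad\|\psi''\|^2\le3T^2.
\label{norms}
\eeq

\subsection{Time Reversal}

Let $R$ reflect all emission times about $T/2$. We claim that, with an absolute constant,
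\beq
\ip{\psi}{R\psi}\ge1-C|\Omega|/r.
\label{sym}
\eeq
Transposing \erf{psi} and using $f(T-t)=f(t)$ shows that $R\psi$ has the same form on $[0,T]$, with $Q^{\rm T}$ and $\s^{\rm T}$ in place of $Q$ and $\s$. Only photons in $[0,T]$ contribute to the overlap. Summing over their times gives $\ip\psi{R\psi}=Z_{gg}(T)$, where
\beq
\dot Z=QZ+ZQ+\s Z\s,\qquad Z(0)=\ket g\bra g.
\eeq
In terms of $s=Z_{eg}+Z_{ge}$, $d=Z_{eg}-Z_{ge}$ and $z=Z_{ee}$, this reads
\beq
\dot Z_{gg}=-\tfrac12Wd,\qquad\dot s=\tfrac12d,\qquad\dot d=W(Z_{gg}+z)-d-\tfrac12s,\qquad\dot z=-\tfrac12Wd-z.
\eeq
For constant $W$ the quantity $Z_{gg}+Ws$ is conserved. We therefore put
\beq
D=1+2W^2,\qquad m=\frac{Z_{gg}+Ws}{\sqrt D},\qquad y=s-\frac{2Wm}{\sqrt D},
\eeq
and obtain the exact equations
\beq
\dot m=\frac{\dot Wy}{\sqrt D},\qquad
\dot y=\frac d2-\dot W\left(\frac{2m}{D^{3/2}}+\frac{2Wy}{D}\right),\qquad
\dot d=-\frac{Dy}{2}+Wz-d.
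\eeq
Consider $V=Dy^2+d^2+2z^2+yd$, which lies between $\frac12$ and $\frac32$ times $Dy^2+d^2+2z^2$. The terms of $\dot V$ that do not contain $\dot W$ are
\beq
-\tfrac12Dy^2-\tfrac32d^2-4z^2+Wzy-yd\;\le\;-\tfrac14Dy^2-\tfrac12d^2-\tfrac72z^2\;\le\;-V/6.
\eeq
We used $|Wzy|\le(W^2y^2+z^2)/2$ and $|yd|\le y^2/4+d^2$. The other terms sum to
\beq
-\dot W\left(\frac{4my}{\sqrt D}+\frac{2md}{D^{3/2}}+\frac{2Wyd}{D}\right)\le C\beta\left(|m|\sqrt V+V\right),
\eeq
where $\beta=\max|\dot W|=|\Omega|/r$.

Initially $m=1$ and $V=0$. For small $\beta$ it follows that $\sqrt V\le C\beta$ as long as $|m|\le2$. During that time
\beq
|m-1|\le\int\sqrt{2V}\,\frac{|\dot W|}{1+2W^2}\,dt\le C\beta,
\eeq
so $|m|$ never reaches $2$. Finally $W(T)=0$, so $Z_{gg}(T)=m(T)$. This proves \erf{sym} for small $\beta$, and for other $\beta$ it is trivial.

\subsection{Attaining the Quantum Limit}

Let $A=X+iY$ be the Fourier transform of $\psi$ in all photon times, with the origin at $T/2$. The list of frequencies has density $|A|^2$. Because $\psi$ is real, the transform of $R\psi$ is $A^*$. For $|\Omega|\le\Omega_{\max}+1$, Eqs.~(\ref{norms}) and (\ref{sym}) give
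\beq
\|Y\|=\tfrac12\|\psi-R\psi\|\lesssim r^{-1/2},\qquad\|A'\|\le\sqrt T,\qquad\|A''\|\le\sqrt3\,T.
\eeq
Taylor's theorem gives $\|Y'\|\le2\sup\|Y\|/l+l\sup\|Y''\|/2$ for $0<l\le1$. Choosing $l=T^{-1/2}r^{-1/4}$, we find $\|Y'\|\lesssim T^{1/2}r^{-1/4}$ for $|\Omega|\le\Omega_{\max}$.

The information missed by the measurement is
\beq
\Fq-\Fs=4\int\left[|A'|^2-(|A|')^2\right],
\eeq
where the integral is over outcomes and $|A|'$ is taken as zero where $A=0$. Near a zero of $X$ the integrand can be large even though $Y$ is small. We control it by integrating over $\Omega$.

Fix an outcome, and let $Y_\delta=\sqrt{Y^2+\delta^2}$ and $B=X+iY_\delta$. Then $B$ has a smooth argument $\theta\in(0,\pi)$, and
\beq
|B'|^2-(|B|')^2=|B|^2\theta'^2=XY_\delta'\theta'-Y_\delta X'\theta'.
\eeq
The first term on the right is at most $|A'||Y'|$, since $|X\theta'|\le|B'|\le|A'|$. We integrate the second by parts and use $\theta<\pi$. Now let $\delta\to0$, using dominated convergence and the fact that $Y'=0$ at almost every zero of $Y$. The result is
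\beq
\int\left[|A'|^2-(|A|')^2\right]d\Omega\le\int\Big[(1+\pi)|A'||Y'|+\pi|A''||Y|\Big]d\Omega+\pi\!\!\sum_{\Omega=\pm\Omega_{\max}}\!\!|A'||Y|,
\eeq
with both integrals over $[-\Omega_{\max},\Omega_{\max}]$. Integrating over outcomes and using the Cauchy-Schwarz inequality gives $\int(\Fq-\Fs)\,d\Omega\lesssim Tr^{-1/4}$. By \erf{norms}, the ramps cost a further $O(r)$. With $r=T^{4/5}$ both losses are $O(T^{4/5})$, which is Result 2.

\subsection{Inefficient Detection}

We turn to Result 3. The steady-state field has the real, even correlation function $G(t)=\bar b^2+{\cal C}(t)$, where ${\cal C}(t)=\int S(\omega)e^{i\omega t}d\omega/2\pi$. It is the Fourier transform of the measure $d\Sigma=[\bar b^2\delta(\omega)+S(\omega)/2\pi]\,d\omega$, and $J=\int(d\Sigma'/d\Sigma)^2d\Sigma$.

For the lower bounds take $O=\sum_j\varphi(\omega_j)$, summed over the detected photons. Here $\varphi(\omega)=\int k(t)e^{i\omega t}dt$, and $k$ is real, even, bounded and of compact support. Normal ordering gives
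\beq
\Ex\,O=\eta\iint_{[0,T]^2}(kG)(t-s)\,dt\,ds,\qquad
{\rm Var}\,O=\eta\iint_{[0,T]^2}[(k*k)G](t-s)\,dt\,ds+O(\eta^2T).
\label{moments}
\eeq
The last term is the integral of $\eta^2k(t_1-s_1)k(t_2-s_2)$ against the normally ordered covariance of the two pairs of field operators. By the quantum regression theorem this covariance is bounded. It is $O(e^{-\ell/2})$ when the pairs are a time $\ell$ apart, because $e^{{\cal L}t}$ contracts traceless operators at a rate of at least $1/2$. The error is therefore uniform in $\Omega$.

Applying \erf{var} to $O$ minus its mean, we get
\beq
\frac{\Fs}{\eta T}\ge2\int\varphi\,d\Sigma'-\int\varphi^2d\Sigma-C_k\left(\eta+T^{-1}\right).
\eeq
The allowed $\varphi$ are dense among the even functions in $L^2(d\Sigma)$. The supremum of the first two terms is thus $J$, which proves the first part of \erf{R3}.

For the uniform bound take $k=G'$ on $[-1,1]$ and zero elsewhere. The eigenvalue expansion of Sec.~IV gives $G'(t)=-\frac14te^{-3|t|/4}\sin\Omega t+O(1/\Omega)$ there. Also $G'(0)=2\Omega/(1+2\Omega^2)^2>0$. By continuity, $k$ is bounded and $\int k^2dt\ge c$, uniformly for $\Omega\ge1$. Then \erf{moments} gives $(\Ex\,O)'\ge c\eta(T-1)$ and ${\rm Var}\,O\le C\eta T$. Hence $\Fs\ge c\eta T$.

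For the upper bound we use the purification method of Refs.~\cite{FI08,Esc11}. Related weak-light formulas appear in Refs.~\cite{Tsa21,Hua26}. Let $\psi$ now be a real purification of the field emitted in $[0,T]$, formed with the TLA and an ancilla for its initial state. Let $\hat b(t)$ be the field operator. After a beam splitter of transmission $\eta$ the state is
\beq
\Psi=\psi\otimes\ket0+\sqrt\eta\int_0^T\hat b(t)\psi\otimes\ket{1_t}\,dt+O(\eta),
\eeq
where only the second factor is collected. The same expansion holds for $\Psi'$, since $\psi$ and $\psi'$ have finite photon-number moments. For any bounded anti-Hermitian $K$ on the first factor, \erf{pur} gives $\Fq\le4\|\Psi'-K\Psi\|^2$.

Write $\hat b(t)\psi=\bar b\psi+\phi_t$, so that $\phi_t\perp\psi$ and $\ip{\phi_t}{\phi_s}={\cal C}(t-s)$. Choose $K=\ket{\psi'}\bra\psi-\ket\psi\bra{\psi'}+K^\perp$, where $K^\perp$ acts in the subspace orthogonal to $\psi$. With $\Pi$ the projector onto that subspace, the terms of order unity cancel and
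\beq
\limsup_{\eta\to0}\frac\Fq\eta\le4T\,\bar b'^{\,2}+4\int_0^T\|\Pi\phi_t'-K^\perp\phi_t\|^2dt.
\label{up}
\eeq
Expand $\phi_t=\sum_i\sqrt{c_i}\,e_i(t)\ket i$. Here the $e_i$ are the eigenfunctions of the kernel ${\cal C}$ on $[0,T]$, and every eigenvalue $c_i$ is positive because $S>0$. Put $L_{ji}=\int e_i(t)\ip j{\phi_t'}dt$. The matrix elements of ${\cal C}'$ are then
\beq
{\cal C}'_{ij}=\sqrt{c_j}\,L_{ji}+\sqrt{c_i}\,L_{ij}.
\label{Cp}
\eeq
A pair $i<j$ contributes $(L_{ji}-K^\perp_{ji}\sqrt{c_i})^2+(L_{ij}+K^\perp_{ji}\sqrt{c_j})^2$ to the integral in \erf{up}. Its minimum is ${\cal C}'^{\,2}_{ij}/(c_i+c_j)$. Components outside the span of the $\ket i$ can be cancelled completely. Optimizing finitely many elements at a time shows that the infimum of the integral is $\frac12\sum_{ij}{\cal C}'^{\,2}_{ij}/(c_i+c_j)$.

This sum depends only on ${\cal C}$ and ${\cal C}'$. By \erf{Cp} and the Cauchy-Schwarz inequality, it is at most $\int_0^T\|\tilde\phi_t'\|^2dt$ for {\em any} real vectors with $\ip{\tilde\phi_t}{\tilde\phi_s}={\cal C}(t-s)$. Take $\tilde\phi_t(\omega)=\sqrt{S(\omega)/2\pi}\,(\cos\omega t,\sin\omega t)$. The bound (\ref{up}) becomes $TJ$, which completes Result 3.

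Finally consider $\Omega\to\infty$. By \erf{Mollow}, $S'/S$ is uniformly bounded. It tends to zero on the central line, and to $2x/(x^2+9/16)$ at $\omega=\pm(\Omega+x)$. The sidebands become Lorentzians of half-width $3/4$ and total flux $1/4$, over which the mean square of this function is $8/9$. Since $\bar b'\to0$, we obtain $J\to2/9$.

\section{Discussion}

The loss found numerically in Ref.~\cite{WGW} obeys a fourth-power law. To compare with the Shannon information used there, note that a Gaussian posterior has width $F^{-1/2}$. In that approximation, each doubling of $\Omega$ far beyond the bandwidth costs about two bits relative to ideal detection.

This loss is specific to direct detection. For a long, slowly ramped pulse, the frequencies of the photons carry asymptotically as much information as their exact arrival times, and that is all the information in the field. Frequencies can be recorded by detectors of any speed. This answers the question about frequency filtering raised in Ref.~\cite{WGW}. At low efficiency and strong driving, the slow filtered detectors also do far better than an infinitely fast unfiltered one.

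The scheme has costs that we have not optimized. We have not bounded the number of detectors needed for a given accuracy, and the tolerable dark count rate depends on that number. The resource counted in Result 2 is the time for which the TLA is driven. The delays in the filter bank are longer than this, so a high repetition rate would require several banks. Result 2 also needs unit efficiency and a resonant drive. As in Ref.~\cite{WGW}, photon counting does not reveal the sign of $\Omega$.

The main open problem is the quantum limit at intermediate efficiency. Our upper bound in Result 3 takes $\eta\to0$ before $T\to\infty$, and we do not know whether spectral detection remains optimal between the two extremes. It would also be useful to know what fraction of the limit a small number of filters can reach.

\end{document}
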